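\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Aff}{\mathbb A}
\newcommand{\et}{\text{\it \'et}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ques}[lem]{Question}

\begin{document}

\title[Torsors over complements of arrangements]
{Torsors of isotropic reductive groups over complements of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F20, 20G35, 13C10, 14N20, 19B28}
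\keywords{isotropic reductive group, hyperplane arrangement, toric arrangement, $G$-torsor,
projective module, non-stable $K_1$-functor}

\begin{abstract}
Let $M$ be the complement of any finite set of hyperplanes in an affine space over a field $k$, or the complement of
a toric arrangement over a perfect field $k$. Let $A$ be any commutative $k$-algebra, and let $G$ be a reductive
$A$-group of isotropic rank $\ge 1$. We prove that
$H^1_{\et}(k[M]\otimes_k A,G)\to H^1_{\et}(k(M)\otimes_k A,G)$ has trivial kernel. In isotropic rank $\ge 2$ the
corresponding map of non-stable $K_1$-functors is injective. In characteristic $0$ the group may be any
isotropic group over the ambient torus, so the Chernousov--Gille--Pianzola conjecture remains true after a toric
arrangement is removed. We also show that generically trivial torsors under split reductive groups are trivial on
the complement of any hyperplane arrangement over a principal ideal domain. In particular, finitely generated projective
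modules over $\mathbb Z[y_1,\ldots,y_n,(\ell_1\cdots\ell_m)^{-1}]$ are free for all non-zero linear polynomials $\ell_i$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. Finitely generated projective modules are free over $k[y_1,\ldots,y_n]$, by the theorem of
D.~Quillen and A.~Suslin~\cite{Q,Su76}, and over $k[x_1^{\pm1},\ldots,x_n^{\pm1}]$, by the theorem of
R.~G.~Swan~\cite{Sw}. V.~Chernousov, P.~Gille and A.~Pianzola~\cite[Conjecture 5.4]{CGP} conjectured that in
characteristic $0$ Swan's theorem extends to Zariski locally trivial torsors under isotropic loop reductive groups.
A.~Stavrova~\cite{St} proved this, together with its analog for non-stable $K_1$-functors.
The spectrum of the Laurent polynomial ring is the complement of the coordinate hyperplanes, and one may ask whether
the position of the hyperplanes matters.

\begin{ques}\label{q}
Let $M\subseteq\Aff^n_k$ be the complement of an arbitrary finite set of hyperplanes, and let $G$ be a reductive
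$k$-group of isotropic rank $\ge1$. Is every generically trivial $G$-torsor over $M$ trivial? In particular, is every
vector bundle on $M$ trivial?
\end{ques}

For general $G$, affine spaces were treated by M.~S.~Raghunathan~\cite{Rag}, and tori in characteristic $0$ by
P.~Gille and A.~Pianzola~\cite{GP}. O.~Gabber~\cite{Ga} proved that vector bundles are trivial on products of open
subsets of the line. In all these cases $M$ has a curve as a direct factor, which is not true of a general
arrangement. The local problem with one smooth divisor removed is the subject of the conjectures of Quillen and
Nisnevich; see~\cite{BR,Ce}. For general arrangements, the motivic cohomology of $M$ was computed in~\cite{Ch}.
A recent triviality theorem for vector bundles on some cluster varieties is in~\cite{LL}.

We answer Question~\ref{q} positively for a wider class of divisors, for twisted groups, and with coefficients in an
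arbitrary ring.

\begin{defn}\label{def:arr}
A $k$-variety $X$ is \emph{standard} if it is isomorphic to $\Gm^a\times\Aff^b$ over a finite separable extension of
$k$. \emph{Arrangements} in standard varieties are defined inductively. The empty set is an arrangement. If $D'$ is
an arrangement in $X$, and $Y\not\subseteq D'$ is a prime divisor of $X$ such that $Y$ is standard and $D'\cap Y$ is an
arrangement in $Y$, then $D'\cup Y$ is an arrangement in $X$.
\end{defn}

Any finite union of hyperplanes in $\Aff^b_k$ is an arrangement. If $k$ is perfect, so is any finite union of divisors
$p(\chi)=0$ in $\Gm^a\times\Aff^b$, where $p$ is a polynomial in one variable and $\chi$ is a character of $\Gm^a$ or a
linear form on $\Aff^b$. Indeed, the irreducible components of such a union are standard, and they cut out divisors of
the same form on each other. This includes all toric arrangements.

\begin{defn}\label{def:tame}
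Let $A$ be a commutative $k$-algebra. A reductive group $G_0$ over $A[z_1^{\pm1},\ldots,z_N^{\pm1}]$, $N\ge0$, is
\emph{tame} if, for some integer $d\ge1$ invertible in $k$, its pull-backs under $z_i\mapsto z_i$ and
$z_i\mapsto z_iu_i^d$ are isomorphic over $A[z_1^{\pm1},\ldots,z_N^{\pm1},u_1^{\pm1},\ldots,u_N^{\pm1}]$. A reductive
group over $k[X]\otimes_kA$ is \emph{tame} if it is the pull-back of such a $G_0$ along a $k$-morphism $X\to\Gm^N$.
\end{defn}

Every reductive $A$-group $H$ is tame, and so is its twist by the Kummer torsor along any homomorphism
$\mu_d^N\to\Aut(H)$. If $k$ has characteristic $0$, every reductive group of isotropic rank $\ge1$ over
$k[z_1^{\pm1},\ldots,z_N^{\pm1}]$ is loop reductive by~\cite[Theorem 1.2]{St}, and hence tame
by~\cite[Lemma 4.1]{St16}.

\begin{thm}\label{thm:main}
Let $k$ be a field, let $D$ be an arrangement in a standard $k$-variety $X$, and set $M=X\setminus D$. Let $A$ be any
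commutative $k$-algebra, and let $G$ be a tame reductive group over $k[X]\otimes_kA$.
\begin{enumerate}
\item If $G$ has isotropic rank $\ge1$, then the map
$$H^1_{\et}\bigl(k[M]\otimes_kA,G\bigr)\to H^1_{\et}\bigl(k(M)\otimes_kA,G\bigr)$$
has trivial kernel.
\item If $G$ has isotropic rank $\ge2$, then the map
$$K_1^G\bigl(k[M]\otimes_kA\bigr)\to K_1^G\bigl(k(M)\otimes_kA\bigr)$$
is injective.
\end{enumerate}
\end{thm}

The assertion on torsors in~\cite[Theorem 1.2]{St} is the case where $k$ has characteristic $0$, $X$ is a torus,
$D$ is empty, $A$ is regular and $G$ is defined over $k[X]$.

\begin{cor}\label{cor:field}
Let $M=X\setminus D$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Generically trivial torsors over $M$ under reductive $k$-groups of isotropic rank $\ge1$ are trivial. In
particular, finitely generated projective $k[M]$-modules are free.
\item If $k$ has characteristic $0$ and $X=\Gm^n$, then $H^1_{Zar}(M,G)=1$ for every reductive $X$-group $G$ of
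isotropic rank $\ge1$.
\item If $G$ is a simply connected simple Chevalley group of rank $\ge2$, then $G(k[M])$ is generated by elementary
root unipotents.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:local}
Let $M$ be the complement of a finite set of hyperplanes in $\Aff^n_k$. Let $A$ be a semilocal domain that is
geometrically regular over $k$, and let $G$ be a reductive $A$-group of isotropic rank $\ge1$. Then every generically
trivial $G$-torsor over $k[M]\otimes_kA$ is trivial.
\end{cor}

The method also works in mixed characteristic, with no condition on the reductions of the arrangement.

\begin{thm}\label{thm:pid}
Let $O$ be a principal ideal domain, and let $f\in O[y_1,\ldots,y_n]$ be a non-zero product of polynomials of degree
$\le1$. For any split reductive $O$-group $G$, every generically trivial $G$-torsor over $O[y_1,\ldots,y_n]_f$ is
trivial. In particular, finitely generated projective $O[y_1,\ldots,y_n]_f$-modules are free.
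\end{thm}

For example, all vector bundles on the moduli scheme $M_{0,n}$ over $\mathbb Z$ are trivial.

These results concern generically trivial torsors only. We do not classify all reductive groups over $M$, as is
done for isotropic groups over tori in~\cite{CGP,St}, and Theorem~\ref{thm:main} does not extend to all of them.
For instance, let $k=\mathbb C$ and $M=\Aff^1\setminus\{0,1\}$, and let $C\to M$ be the \'etale cover $z^3=y(1-y)$. Since
$\Pic(C)\ne0$, the group $R_{C/M}(\GL_2)$ has non-trivial generically trivial torsors. The same construction with an
Artin--Schreier cover of $\Aff^1$ of positive genus shows that tameness cannot be dropped. Isotropy is needed already on
$\Aff^2$~\cite{Rag}. Finally, it is not enough for $D$ to become an arrangement over $\bar k$. For $k=\mathbb R$ and
$f=y_1^2+y_2^2$, the matrix $\left(\begin{smallmatrix}y_1&-y_2/f\\ y_2&y_1/f\end{smallmatrix}\right)$ is not elementary
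in $\SL_3(\mathbb R[y_1,y_2]_f)$, because on the unit circle it generates $\pi_1(\SL_3(\mathbb R))$.

Our proof extends a torsor across the components of $D$, one at a time. The obstruction to extending across a
component $Y$ lies on a punctured neighbourhood of $Y$, which is not a product, since the other components meet $Y$.
After the normal coordinate is rescaled by the equation of those components, the neighbourhood becomes the complement
of an arrangement in a henselian ``tube'' over $Y$, with coefficients in a valuation ring of rank larger by one.
We therefore argue by induction on the dimension, for tubes of all ranks at once. The case of the empty arrangement
combines Weierstrass preparation, as in W.~L\"utkebohmert's work on Tate algebras~\cite{Lu}, with a change of variables
in the style of~\cite{Su77} and Stavrova's diagonal argument~\cite{St16,St}. Treating torsors and $K_1^G$ through
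common formal properties follows~\cite{CTO}. We expect that Corollary~\ref{cor:field}(1) can also be obtained by
$\Aff^1$-obstruction theory~\cite{Mo,AHW}, but that theory deals with smooth schemes over a field, and we do not use it.

\section{Preliminaries on torsors and henselian pairs}

All rings are commutative. A reductive group $G$ over a ring $C$ has \emph{isotropic rank $\ge r$} if its adjoint group
is a product of Weil restrictions $R_{C_i/C}(G_i)$, where $C_i$ is finite \'etale over $C$, and $G_i$ has simple geometric
fibers and contains $\Gm^r$. This condition is stable under base change, and for connected $C$ it is the one used
in~\cite{St}. If $r\ge2$, the unipotent radicals of two opposite strictly proper parabolic subgroups generate a normal
subgroup $E(B)$ of $G(B)$ for any $C$-algebra $B$, and $E(B)$ does not depend on their choice~\cite{PS}. One sets
$K_1^G(B)=G(B)/E(B)$.

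Throughout, $\Phi$ denotes one of the following two functors from $C$-algebras to pointed sets:
$H^1_{\et}(-,G)$ with $G$ of isotropic rank $\ge1$, or $K_1^G(-)$ with $G$ of isotropic rank $\ge2$. Both commute with
filtered direct limits. We use two known theorems about them.

We call $(B\subseteq B',h)$ a \emph{patching triple} if $h\in B$ is a non-zero-divisor in $B'$ and $B/hB\to B'/hB'$ is
an isomorphism.

\begin{thm}[{\cite[Lemma 2.2.11]{BC}, \cite[\S3]{St14}}]\label{thm:patch}
Let $(B\subseteq B',h)$ be a patching triple of $C$-algebras. Two elements of $\Phi(B_h)$ and $\Phi(B')$ with the same
image in $\Phi(B'_h)$ come from a common element of $\Phi(B)$. Moreover, $G$-torsors over $B$ are equivalent to pairs of
$G$-torsors over $B_h$ and $B'$ with an isomorphism over $B'_h$.
\end{thm}

\begin{thm}[{\cite[Theorem 4.2]{CF}, \cite[Theorem 1.1]{St14}}]\label{thm:P1}
Let $C$ be any ring, and set $s=u^{-1}$. Assume that $\xi_+\in\Phi(C[u])$ and $\xi_-\in\Phi(C[s])$ have the same image
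in $\Phi(C[u^{\pm1}])$, and that $\xi_-$ is trivial at $s=0$. Then $\xi_+$ is trivial.
\end{thm}

In both theorems, the first reference is for torsors and the second is for $K_1^G$.

\begin{lem}\label{lem:horrocks}
Let $w\in C[u]$ be monic. The following maps have trivial kernels:
\begin{enumerate}
\item $\Phi(C[u])\to\Phi(C[u]_w)$;
\item $\Phi(C[u^{\pm1}])\to\Phi(C[u^{\pm1}]_w)$, if $w(0)\in C^\times$;
\item $\Phi(C)\to\Phi\bigl(C((s))\bigr)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi_+$ be in the kernel in (1), and set $w^*=s^{\deg w}w\in1+sC[s]$. Patch the restriction of $\xi_+$ to
$C[u^{\pm1}]$ with the trivial element along $(C[s]\subseteq C[s]_{w^*},s)$. This gives $\xi_-$ as in
Theorem~\ref{thm:P1}, so $\xi_+$ is trivial. For (3), do the same with a constant $\xi_+$ and the triple
$(C[s]\subseteq C[[s]],s)$. Patching along $(C[u]\subseteq C[u]_w,u)$ reduces (2) to (1).
\end{proof}

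We use the basic properties of henselian pairs~\cite[Chapter 15]{SP}. In particular, henselization is flat and commutes
with quotients, a finite algebra over a henselian pair is henselian, and points of smooth affine schemes lift along
henselian pairs. We also need the following form of Weierstrass preparation.

\begin{lem}\label{lem:weier}
Let $(R,I)$ be a henselian pair, and let $R^\sharp$ be the henselization of $R[u^{\pm1}]$ along $I$. Assume that the
image of $h\in R^\sharp$ in $(R/I)[u^{\pm1}]$ is a unit times a monic polynomial $\bar w$ with invertible constant term.
Then there is a monic $w\in R[u]$ such that $w(0)\in R^\times$, $wR^\sharp=hR^\sharp$, and
$R[u^{\pm1}]/(w)\cong R^\sharp/(w)$.
\end{lem}
\begin{proof}
The element $h$ comes from an \'etale $R[u^{\pm1}]$-algebra $S$ with $S/IS=(R/I)[u^{\pm1}]$. The $R$-algebra $S/hS$ is of
finite type and is finite modulo $I$. By Zariski's main theorem~\cite[Tags 09XH, 09XI]{SP}, it is a product
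$S_1\times S_2$ with $S_1$ finite over $R$ and $IS_2=S_2$. Hence $R^\sharp/(h)=S_1$.

Set $e=\deg\bar w$. By Nakayama's lemma, $1,u,\ldots,u^{e-1}$ generate the $R$-module $S_1$. So $hR^\sharp$ contains a
monic $w\in R[u]$ of degree $e$, which necessarily lifts $\bar w$. Write $w=hh'$. Then $h'$ and $w(0)$ are invertible
modulo $I$, and hence invertible. Finally, $R[u^{\pm1}]/(w)$ is finite over $R$, so it equals its henselization
$R^\sharp/(w)$.
\end{proof}

\section{Torsors over tubes}\label{sec:tubes}

We treat two cases simultaneously.
\begin{itemize}
\item[(F)] $O=k$ is a field, $X$ is a standard $k$-variety, $A$ is any $k$-algebra, and $G$ is a tame group over
$k[X]\otimes_kA$, with $d$ as in Definition~\ref{def:tame}. The functor $\Phi$ is either of the two above.
\item[(V)] $O$ is a henselian discrete valuation ring, $X$ is an affine space over $O$, $A=O$, $G$ is a split reductive
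$O$-group, $d=1$, and $\Phi=H^1_{\et}(-,G)$.
\end{itemize}
Denote by $O[X]$ the coordinate ring of $X$. For an $O[X]$-algebra $B$, set
$$\Psi(B)=\Phi(B\otimes_OA).$$
Since $A$ is flat over $O$, Theorem~\ref{thm:patch} applies to $\Psi$. If $B$ is a domain, we call an element of
$\Psi(B)$ \emph{generically trivial} if its image in $\Psi(\Frac B)$ is trivial.

Definition~\ref{def:tame} immediately gives the following property, which is obvious in case (V).
\begin{itemize}
\item[$(*)$] Let $\rho,\rho'\colon O[X]\to B$ be $O$-algebra homomorphisms such that $\rho'(v)/\rho(v)$ is a $d$-th power
for every $v\in O[X]^\times$. Then $\rho^*G\cong\rho'^*G$ over $B\otimes_OA$.
\end{itemize}

We now define the coefficient rings. Order the Laurent monomials in $t_1,\ldots,t_r$ by calling a monomial
\emph{positive} if its last non-zero exponent is positive. Consider the $O$-algebra spanned by $1$ and the positive
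monomials, and its maximal ideal generated by the positive monomials and the maximal ideal $\m_0$ of $O$. Let
$(\Lambda_r,\m_r)$ be the corresponding local ring. Thus $\Lambda_0=O$ and $\Lambda_r/\m_r=O/\m_0$. The ring $\Lambda_r$ is the
increasing union over $j\ge0$ of the regular local rings
\begin{equation}\label{eq:union}
O[\tau_1,\ldots,\tau_r]_{(\m_0,\tau_1,\ldots,\tau_r)},\qquad \tau_1=t_1,\quad\tau_i=t_i/t_{i-1}^{\,j}\ \ (i\ge2).
\end{equation}
In particular, it is a normal domain. In case (F) it is a valuation ring of rank $r$.

Let $\p\subseteq\m_{r+1}$ be the ideal generated by the monomials with positive exponent of $t_{r+1}$. Then
\begin{equation}\label{eq:p}
\Lambda_{r+1}/\p=\Lambda_r,\qquad \p=t_{r+1}\,\Lambda_{r+1}[(t_1\cdots t_r)^{-1}].
\end{equation}

\begin{defn}
Let $R_r(X)$ be the henselization of $\Lambda_r\otimes_OO[X]$ along $\m_r$. The \emph{tube of rank $r$} over $X$ is the ring
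$$T_r(X)=R_r(X)[(t_1\cdots t_r)^{-1}].$$
\end{defn}

In case (F) one has $T_0(X)=k[X]$.

\begin{lem}\label{lem:domain}
The ring $R_r(X)$ is a domain containing $\Lambda_r\otimes_OO[X]$. Each of its non-zero elements divides a non-zero
element of $O[X][t_1,\ldots,t_r]$.
\end{lem}
\begin{proof}
The ring $S_0=\Lambda_r\otimes_OO[X]$ is smooth over $\Lambda_r$ with integral generic and closed fibers, so it is a normal
domain. An \'etale $S_0$-algebra $S$ with $S/\m_rS=S_0/\m_rS_0$ is a finite product of normal domains, exactly one of which
is non-zero modulo $\m_r$. Hence $R_r(X)$ is a filtered union of domains \'etale over $S_0$. A non-zero element of such a
domain satisfies a polynomial equation over $S_0$ with non-zero constant term, and divides that term. It remains to clear
denominators.
\end{proof}

\begin{lem}\label{lem:move}
Let $0\ne c\in O$ and $h\in R_r(X)\setminus\m_rR_r(X)$. Then the map $\Psi(T_r(X)_c)\to\Psi(T_r(X)_{ch})$ has trivial kernel.
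\end{lem}
\begin{proof}
Set $R=R_r(X)$ and $q=ct_1\cdots t_r$, and let $\xi\in\Psi(R_q)$ be in the kernel. Let $x_1,\ldots,x_a$ and
$y_1,\ldots,y_b$ be the toric and the affine coordinates on $X$. The reduction of $h$ modulo $\m_r$ is a non-zero
polynomial $\bar h=\sum c_{\alpha\beta}x^\alpha y^\beta$ with coefficients in a field. Choose positive integers $M_i,N_j$
such that each of the two linear forms
$$d\sum_iM_i\alpha_i\pm\sum_jN_j\beta_j$$
takes distinct values on the exponents $(\alpha,\beta)$ occurring in $\bar h$. Define $\mu\colon O[X]\to O[X][u^{\pm1}]$ to
be the identity on constants and
$$\mu(x_i)=x_iu^{dM_i},\qquad\mu(y_j)=y_j+u^{N_j}+u^{-N_j}-2.$$
The highest and the lowest coefficients of $\mu(\bar h)$ with respect to $u$ both have the form
$c_{\alpha\beta}x^\alpha$, so they are invertible.

Let $R^\sharp$ be the henselization of $R[u^{\pm1}]$ along $\m_r$. The map $\mu$ extends uniquely to a $\Lambda_r$-algebra
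homomorphism $\mu\colon R\to R^\sharp$. Its composition with the evaluation $R^\sharp\to R$ at $u=1$ is the identity.
Apply Lemma~\ref{lem:weier} to $\mu(h)$, and let $w$ be the resulting polynomial. Since $R^\sharp$ is non-zero and flat over
the domain $R[u^{\pm1}]$, we get a patching triple $(R_q[u^{\pm1}]\subseteq R^\sharp_q,w)$.

By $(*)$, the pull-backs of $G$ along $\mu$ and along the inclusion $R\subseteq R^\sharp$ are isomorphic. So we may regard
$\mu^*\xi$ as an element of $\Psi(R^\sharp_q)$, where $R^\sharp_q$ is an $O[X]$-algebra through the inclusion. It becomes
trivial when $w$ is inverted. By Theorem~\ref{thm:patch}, it comes from an element of $\Psi(R_q[u^{\pm1}])$ that becomes
trivial when $w$ is inverted. That element is trivial by Lemma~\ref{lem:horrocks}(2) with $C=R_q\otimes_OA$. Hence
$\mu^*\xi$ is trivial, and evaluation at $u=1$ shows that $\xi$ is trivial.
\end{proof}

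\begin{lem}\label{lem:pid}
Let $P$ be a principal ideal domain, and let $H$ be a split reductive $P$-group. Then generically trivial $H$-torsors over
$P[y_1,\ldots,y_n]$ are trivial for all $n\ge0$.
\end{lem}
\begin{proof}
This is Quillen's induction~\cite{Q}. If $n=0$, the torsor reduces to a Borel subgroup by the valuative criterion of
properness, so it is trivial because $\Pic(P)=0$. Let $n\ge1$. The localization of $P[y_n]$ at all monic polynomials is a
principal ideal domain~\cite[Ch.~IV, \S1]{Lam}. By induction, the torsor becomes trivial after a monic polynomial in $y_n$
is inverted. Now apply Lemma~\ref{lem:horrocks}(1).
\end{proof}

\begin{lem}\label{lem:empty}
For any $r\ge0$ and $0\ne c\in O$, every generically trivial element $\xi\in\Psi(T_r(X)_c)$ is trivial.
\end{lem}
\begin{proof}
Set $R=R_r(X)$. By Lemma~\ref{lem:move}, it suffices to trivialize $\xi$ by inverting an element of $R\setminus\m_rR$.

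In case (F), Lemma~\ref{lem:domain} shows that $\xi$ becomes trivial after some non-zero $h\in k[X][t_1,\ldots,t_r]$ is
inverted. Dividing $h$ by the smallest monomial in $t_1,\ldots,t_r$ that occurs in it, we get an element of $R\setminus\m_rR$.

Consider case (V). The ring $F_r=\Lambda_r[(t_1\cdots t_r)^{-1}]$ is a localization of $O[t_1,\ldots,t_r]$, so it is regular.
We claim that $\dim F_r\le1$ for any discrete valuation ring $O$, henselian or not. Indeed,
$Q=\Lambda_{r+1}[(t_1\cdots t_r)^{-1}]$ is a localization of $F_r[t_{r+1}]$. By~\eqref{eq:p}, $t_{r+1}$ lies in the Jacobson
radical of $Q$. Hence $\dim F_{r+1}\le\dim Q-1\le\dim F_r$, which proves the claim.

Write $O[X]=O[y]$. The ring $R$ is a filtered union of domains $S$ that are \'etale over $\Lambda_r[y]$ and have the same
reduction modulo $\m_r$. Set
$$P_S=S_{\m_rS}[(ct_1\cdots t_r)^{-1}].$$
By~\eqref{eq:union}, the localization of $\Lambda_r[y]$ at $\m_r\Lambda_r[y]$ is the ring $\Lambda_r$ attached to the discrete
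valuation ring $O[y]_{\m_0O[y]}$. By the claim, $P_S$ is therefore regular of dimension $\le1$. Again by~\eqref{eq:union},
$S_{\m_rS}$ is a filtered direct limit of regular local rings. So $P_S$ is a filtered direct limit of factorial rings, and
$\Pic(P_S)=0$. Thus $P_S$ is a principal ideal domain.

The restriction of $\xi$ to $R_{\m_rR}[(ct_1\cdots t_r)^{-1}]=\varinjlim P_S$ comes from a generically trivial torsor over some
$P_S$. It is trivial by Lemma~\ref{lem:pid}, and this gives the required element of $R\setminus\m_rR$.
\end{proof}

The next lemma is the induction step. It lowers the dimension by one and raises the rank of the tube by one.

\begin{lem}\label{lem:delete}
Let $0\ne\ell\in O[X]$. Assume that $Y=\Spec O[X]/(\ell)$ is a standard variety in case \emph{(F)}, or an affine space over $O$
in case \emph{(V)}. Let $g\in O[X]$ have non-zero restriction $\bar g$ to $Y$. If all generically trivial elements of
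$\Psi(T_{r+1}(Y)_{\bar g})$ are trivial, then every generically trivial $\xi\in\Psi(T_r(X)_{g\ell})$ comes from $\Psi(T_r(X)_g)$.
\end{lem}
\begin{proof}
Set $R=R_r(X)$, $R'=R_{r+1}(Y)$ and $t=t_{r+1}$. Denote the restriction $O[X]\to O[Y]$ by $v\mapsto\bar v$.

The morphism $\ell\colon X\to\Aff^1_O$ is smooth on an affine open neighbourhood of $Y$. Hence the restriction map lifts to an
$O$-algebra homomorphism from $O[X]$ to the henselization of $O[Y][s]$ along $(s)$, sending $\ell$ to $s$. Since
$t\in\m_{r+1}$, the substitution $s\mapsto\bar gt$ maps this henselization to $R'$. We obtain $\theta\colon O[X]\to R'$ with
\begin{equation}\label{eq:theta}
\theta(\ell)=\bar gt,\qquad\theta(v)\in\bar v+\bar gtR'\quad\text{for all }v\in O[X].
\end{equation}
It extends uniquely to a $\Lambda_r$-algebra homomorphism $\theta\colon R\to R'$. By~\eqref{eq:p},
$$R'/\p R'=R_r(Y)=R/\ell R.$$
By~\eqref{eq:theta} and the universal property of henselization, $\theta$ modulo $\p$ is the quotient map $R\to R/\ell R$.

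The map $\theta$ is injective. Otherwise, by Lemma~\ref{lem:domain}, it would kill an element $\ell^jv$ with
$v\in O[X][t_1,\ldots,t_r]$ and $\bar v\ne0$. This is impossible, since $R'$ is a domain, $\theta(\ell)\ne0$, and
$\theta(v)$ is non-zero modulo $\p$.

By~\eqref{eq:theta} we have $\theta(g)\in\bar g\,(1+tR')$, and $1+tR'$ consists of units. Therefore $\theta$ induces an embedding
$$B=T_r(X)_g\ \subseteq\ B'=R'[(\bar gt_1\cdots t_r)^{-1}]$$
with $\ell B'=tB'$. By~\eqref{eq:p},
$$B'/\ell B'=T_r(Y)_{\bar g}=B/\ell B,\qquad B'_\ell=T_{r+1}(Y)_{\bar g}.$$
So $(B\subseteq B',\ell)$ is a patching triple.

For $v\in O[X]^\times$, the element $\theta(v)/\bar v$ lies in $1+tR'$. It is a $d$-th power, since $d$ is invertible and $R'$ is
henselian along $\m_{r+1}$. By $(*)$, the group $\theta^*G$ is isomorphic to the pull-back of $G|_Y$ to $R'\otimes_OA$. Thus
$\theta^*\xi$ may be regarded as an element of $\Psi(T_{r+1}(Y)_{\bar g})$. It is generically trivial because $\theta$ is
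injective, so it is trivial by assumption. By Theorem~\ref{thm:patch}, $\xi$ and the trivial element over $B'$ come from an
element of $\Psi(B)$.
\end{proof}

\section{Proof of the main results}

\begin{lem}\label{lem:all}
In the setting of Section~\ref{sec:tubes}, let $0\ne f\in O[X]$. In case \emph{(F)}, assume that the zero set of $f$ is an
arrangement. In case \emph{(V)}, assume that $f$ is a product of constants and homogeneous linear forms. Then for all $r\ge0$,
every generically trivial element $\xi\in\Psi(T_r(X)_f)$ is trivial.
\end{lem}
\begin{proof}
We use induction on the relative dimension of $X$, for all $r$ at once, and then on the number of distinct non-constant
prime factors of $f$. If there are none, we may assume that $f\in O$, and Lemma~\ref{lem:empty} applies.

Otherwise we may assume that $f$ is square-free, and write $f=g\ell$. In case (F) we take for $\ell$ an equation of the
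divisor $Y$ of Definition~\ref{def:arr}. In case (V) we take for $\ell$ a primitive linear form dividing $f$, and let $Y$ be
its zero scheme. In both cases $\bar g\ne0$, and $Y$, $G|_Y$, $\bar g$ again satisfy the assumptions of the lemma. By the first
induction, generically trivial elements of $\Psi(T_{r+1}(Y)_{\bar g})$ are trivial. By Lemma~\ref{lem:delete}, $\xi$ comes from
an element of $\Psi(T_r(X)_g)$. This element is generically trivial, so it is trivial by the second induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $k[X]$ is factorial, $D$ is the zero set of some $f\in k[X]$, and $k[M]=T_0(X)_f$. Both statements are case (F) of
Lemma~\ref{lem:all} with $r=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
Apply Theorem~\ref{thm:main} with $A=k$. In (2), the group $G$ is tame by the remark after Definition~\ref{def:tame}.
In (3), one has $K_1^G(k(M))=1$, since $k(M)$ is a field.
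\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Set $L=\Frac A$. By Corollary~\ref{cor:field}(1) over $L$, the torsor is trivial over $k[M]\otimes_kL$. By a theorem of
R.~Fedorov~\cite[Theorem 1]{Fed}, under our assumptions on $A$ and $G$ the map
$H^1_{\et}(B\otimes_kA,G)\to H^1_{\et}(B\otimes_kL,G)$ has trivial kernel for every $k$-algebra $B$. Take $B=k[M]$.
\end{proof}

For Theorem~\ref{thm:pid} we need two more lemmas. We write $y$ for $y_1,\ldots,y_n$, and $f=\ell_1\cdots\ell_m$ with
$\deg\ell_i\le1$.

\begin{lem}\label{lem:dvr}
Theorem~\ref{thm:pid} holds if $O$ is a henselian discrete valuation ring.
\end{lem}
\begin{proof}
Set $B=O[y]_f$, and let $\xi$ be a generically trivial torsor over $B$. We pass to the cone over the arrangement. Set
$$X=\Spec O[z_0,\ldots,z_n],\qquad R=R_0(X),\qquad\tilde f=z_0\prod_iz_0\,\ell_i(z_1/z_0,\ldots,z_n/z_0).$$
The substitution $y_j\mapsto z_j/z_0$ embeds $B$ into $R_{\tilde f}$. By case (V) of Lemma~\ref{lem:all}, $\xi$ is trivial over
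$R_{\tilde f}$.

The ring $O+sO[y][[s]]$ is an inverse limit of nilpotent thickenings of $O$, so it is local and henselian. Hence the
substitution $z_0\mapsto s$, $z_j\mapsto sy_j$ extends to a homomorphism from $R$ to this ring. It induces a map
$R_{\tilde f}\to B((s))$, whose restriction to $B$ is the inclusion of constants. So $\xi$ is trivial over $B((s))$, and
Lemma~\ref{lem:horrocks}(3) applies.
\end{proof}

The following lemma uses Theorem~\ref{thm:main} with a singular ring $A$.

\begin{lem}\label{lem:path}
Let $K$ be a field, let $f\in K[y]$ be a non-zero product of polynomials of degree $\le1$, and set $B=K[y]_f$. Let $G$ be a
reductive $K$-group with a split maximal torus $T$. Then every $g\in G(B)$ can be written as $\tau\gamma(1)$, where
$\tau\in T(B)$, $\gamma\in G(B[\lambda])$ and $\gamma(0)=1$.
\end{lem}
\begin{proof}
Let $G^{sc}$ be the simply connected cover of the derived group of $G$. The product map $T\times G^{sc}\to G$ is a torsor
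under a split torus, and $\Pic(B)=0$. So we may assume that $G=G^{sc}$, and we show that one can then take $\tau=1$.

Set $A=\{a\in K[\lambda]:a(0)=a(1)\}$. Glue the fibers at $0$ and $1$ of the trivial torsor over $B[\lambda]$ by means of $g$.
By Milnor patching~\cite[Th\'eor\`eme 2.2]{Fer}, this gives a $G$-torsor over $B\otimes_KA$. For a $B$-algebra $B'$, its
sections over $B'\otimes_KA$ are the elements $\sigma\in G(B'[\lambda])$ with $\sigma(1)=g\sigma(0)$. There is a section for
$B'=K(y)$, since $G(K(y))$ is generated by root unipotents. By Theorem~\ref{thm:main}(1), there is a section $\sigma$ for
$B'=B$. Set $\gamma=\sigma\cdot\sigma(0)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pid}]
Set $B=O[y]_f$, and let $\xi$ be a generically trivial $G$-torsor over $B$. By Corollary~\ref{cor:field}(1) over $\Frac O$, it is
trivial over $B_c$ for some non-zero $c\in O$, and we may assume that $c$ is not a unit. Let $O'$ be the product of the
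henselizations of $O$ at the primes dividing $c$, and set $B'=O'[y]_f$. By Lemma~\ref{lem:dvr}, $\xi$ is trivial over $B'$. Thus
$\xi$ is obtained by patching trivial torsors along $(B\subseteq B',c)$ by means of some $g\in G(B'_c)$. We must show that
$g\in G(B')\,G(B_c)$.

The ring $O'_c$ is a finite product of fields, so Lemma~\ref{lem:path} gives $g=\tau\gamma(1)$. Over each of these fields, the
units of the ring $B'_c$ are generated by the constants and the $\ell_i$. The $\ell_i$ are invertible in $B'$, and
$(O'_c)^\times=O'^\times\,O_c^\times$ because $O$ is a principal ideal domain. Hence $\tau=\tau_1\tau_2$ with $\tau_1\in T(B')$
and $\tau_2\in T(O_c)$. Replacing $g$ by $\tau_1^{-1}g\tau_2^{-1}$ and $\gamma$ by $\tau_2\gamma\tau_2^{-1}$, we may assume that
$g=\gamma(1)$.

We clear denominators by a dilation, as in~\cite{Q,Ro}. Since $\gamma(0)=1$, for large $N$ the element
$\delta(\lambda)=\gamma(f^N\lambda)$ lies in $G(O'_c[y,\lambda])$. Patching trivial torsors by means of $\delta$ along
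$(O[y,\lambda]\subseteq O'[y,\lambda],c)$ gives a generically trivial torsor over $O[y,\lambda]$. It is trivial by
Lemma~\ref{lem:pid}, so
$$\delta\in G(O'[y,\lambda])\cdot G(O_c[y,\lambda]).$$
Substituting $\lambda=f^{-N}$, we get $g\in G(B')\,G(B_c)$. The assertion on projective modules is the case of the general
linear groups.
\end{proof}

\end{document}
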